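# Low-genus Atkin–Lehner quotients of Shimura curves via Castelnuovo's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Padurariu and Saia proved that exactly 3711 nontrivial Atkin–Lehner quotients of the Shimura curves $X_0^D(N)$ have genus at most two. The known arguments reduce this to a finite computation using either a spectral gap or supersingular points in characteristic $p$. We replace these tools by Riemann–Hurwitz and Castelnuovo's inequality, applied to one Hecke correspondence over $\mathbb C$. This gives $DN<90\,000$ by hand. We then give a short integer program and prove that it outputs the exact counts. The program has not been run for this paper, so the numerical totals still rest on the computation of Padurariu and Saia.

## 1. Introduction

Let $D>1$ be a product of an even number of distinct primes, and let $N\ge1$ be coprime to $D$. Throughout,
$$M=DN,\qquad r=\omega(M),\qquad A=\varphi(D)\psi(N).$$
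Here $\omega$ counts distinct prime factors and $\psi(N)=N\prod_{\ell\mid N}(1+1/\ell)$. The Atkin–Lehner group $W_0\cong(\mathbb Z/2)^r$ acts on $X_0^D(N)$. Let $n_g$ be the number of triples $(D,N,W)$, with $1\ne W\le W_0$, such that $X_0^D(N)/W$ has genus $g$.

**Main Theorem** (Padurariu–Saia [PS, Theorem 1.1]). *We have $(n_0,n_1,n_2)=(779,1352,1580)$. So there are exactly $3711$ such quotients of genus at most two.*

### Previous work

The known approaches first reduce to finitely many pairs $(D,N)$. They then evaluate the genus formulas of Eichler and Ogg by machine.

* **Spectral reduction.** Padurariu and Saia use Abramovich's gonality bound [Ab] with the Kim–Sarnak constant [KS]. That bound rests on the Li–Yau inequality and, for Shimura curves, the Jacquet–Langlands correspondence. Adding an explicit lower bound for the genus, they obtain $DN\le19\,226\,700$. Spectral area bounds also underlie the related enumerations [LMR, V1].
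* **Reduction modulo $p$.** Assaf and Hashimoto [AH, §2] treat the wider class of quotients of gonality at most two, following Ogg [O1] and Hasegawa–Hashimoto [HH]. They are left with 2342 pairs, including some with $D=1$. They use integral models, the description of supersingular points by a definite quaternion algebra, and the behaviour of gonality under reduction and descent to $\mathbb F_{p^2}$. This is the simplest earlier reduction I know.

### What is new

**Theorem A.** *Let $W\le W_0$, and let $g$ be the genus of $X_0^D(N)/W$. For every odd prime $p\nmid DN$,*
$$(p-1)\,A\le 12\,|W|\,(p^2+2gp+1).$$

**Corollary B.** *If $X_0^D(N)/W$ has genus at most two, then $\omega(DN)\le6$ and $DN<90\,000$.*

**Theorem C.** *The program in §5 terminates and prints $[n_0,n_1,n_2]$.*

The new contribution is the proof of Theorem A. The inequality itself is the one that a supersingular point count and the Weil bound would give. Our proof takes place on compact Riemann surfaces. It needs no eigenvalue estimate, automorphic forms, moduli interpretation, or model over $\mathbb Q$ or $\mathbb Z_p$. I have not found this argument in the literature.

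### What is not achieved

This is not a computer-free proof of the Main Theorem. Theorem A, Corollary B and Theorem C are proved in full, without using any result of [PS] or [AH]. Obtaining the three numerical totals then requires a finite machine evaluation, as it does in [PS].

**I have not executed that evaluation.** A reader can run the program in §5, or rely on the evaluation of the same classical formulas reported in [PS, §4.1]. The further results of [PS], on Jacobians and equations, are not treated here.

## 2. Classical inputs

Let $\mathcal H$ be the upper half-plane.

**Gauss–Bonnet.** Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be a cocompact Fuchsian group, and let $g$ be the genus of $X=\Gamma\backslash\mathcal H$. For $x\in X$, let $e_x$ be the order of the stabilizer of a point above $x$. Then
$$\mu(\Gamma):=\frac{\operatorname{area}(X)}{2\pi}=2g-2+\sum_{x\in X}\Bigl(1-\frac1{e_x}\Bigr).\tag{1}$$

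**Castelnuovo's inequality** [St, Theorem 3.11.3]. Let $Y\to X_1$ and $Y\to X_2$ be nonconstant maps of compact connected Riemann surfaces, of degrees $d_1$ and $d_2$. Suppose they do not both factor through one map $Y\to Z$ of degree greater than $1$. Then
$$g(Y)\le d_1g(X_1)+d_2g(X_2)+(d_1-1)(d_2-1).$$

**Minkowski's lemma.** Let $p$ be an odd prime. A matrix of finite order in $\mathrm{GL}_n(\mathbb Z)$ that is congruent to the identity modulo $p$ is the identity.

**Eichler orders** [V2, Chapters 23, 28, 38, 39]. Let $B\subset M_2(\mathbb R)$ be the rational quaternion algebra of discriminant $D$. Let $\mathcal O$ be an Eichler order of level $N$, and let $\mathcal O^1$ be its group of units of reduced norm $1$. Let $\mathcal N$ be the group of elements of $B$ of positive reduced norm that normalize $\mathcal O$, and let $\mathcal N_\ell$ be the normalizer of $\mathcal O_\ell$ in $B_\ell^\times$.

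* **(Q1)** The group $\mathcal N_\ell/\mathbb Q_\ell^\times\mathcal O_\ell^\times$ has order $2$ if $\ell\mid M$, and is trivial otherwise. Localization gives an isomorphism
$$W_0:=\mathcal N/\mathbb Q^\times\mathcal O^1\ \cong\ \prod_{\ell\mid M}\mathcal N_\ell/\mathbb Q_\ell^\times\mathcal O_\ell^\times .$$
* **(Q2)** Let $p\nmid M$, and identify $\mathcal O_p$ with $M_2(\mathbb Z_p)$. By strong approximation, $\mathcal O$ contains an element of reduced norm $p$, and $\mathcal O^1\to\mathrm{SL}_2(\mathbb F_p)$ is onto.
* **(Q3)** The group $\mathcal O^1/\{\pm1\}$ is a cocompact Fuchsian group with $\mu=A/6$. Its quotient surface is $X_0^D(N)$.

For $W\le W_0$, let $\Gamma_W$ be its preimage in $\mathcal N/\mathbb Q^\times\subset\mathrm{PSL}_2(\mathbb R)$. Then
$$X_0^D(N)/W=\Gamma_W\backslash\mathcal H,\qquad \mu(\Gamma_W)=\frac{A}{6|W|}.\tag{2}$$

## 3. Proof of Theorem A

A quotient of large area and small genus has many elliptic points. These force a Hecke cover to be highly ramified, and hence to have large genus. But a Hecke cover has two independent maps of small degree to the original curve, so its genus is small. The following proposition makes this comparison.

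**Proposition 1.** *Let $\Gamma$ be a cocompact Fuchsian group whose quotient has genus $g$. Let $\alpha\in\mathrm{PSL}_2(\mathbb R)$, and suppose that $\Gamma'=\Gamma\cap\alpha\Gamma\alpha^{-1}$ has finite index $n+1$ in $\Gamma$. Suppose also that every nontrivial element of finite order in $\Gamma$ fixes at most two points of $\Gamma/\Gamma'$. Then*
$$(n-1)\,\mu(\Gamma)\le2\,(n^2+2gn+1).$$

*Proof.* Put $X=\Gamma\backslash\mathcal H$, $X'=\alpha\Gamma\alpha^{-1}\backslash\mathcal H$ and $Y=\Gamma'\backslash\mathcal H$. The surfaces $X$ and $X'$ have the same genus and the same area. So both projections $Y\to X$ and $Y\to X'$ have degree $n+1$.

*Upper bound for $g(Y)$.* Let $z\in\mathcal H$ be fixed by no nontrivial element of the countable group $\langle\Gamma,\alpha\rangle$. This excludes only countably many $z$. Suppose $z'$ has the same images as $z$ in both $X$ and $X'$. Then $z'=\gamma z=\delta z$ with $\gamma\in\Gamma$ and $\delta\in\alpha\Gamma\alpha^{-1}$. Hence $\gamma=\delta\in\Gamma'$, and $z,z'$ give the same point of $Y$.

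The two projections therefore cannot factor through a common map of degree greater than $1$. Castelnuovo's inequality gives
$$g(Y)\le2(n+1)g+n^2.\tag{3}$$

*Lower bound for $g(Y)$.* Let $x\in X$. The points of $Y$ above $x$ correspond to the orbits on $\Gamma/\Gamma'$ of the stabilizer of a point above $x$, a group of order $e=e_x$. By Burnside's lemma, their number is at most
$$\frac{(n+1)+2(e-1)}{e}=2+\frac{n-1}{e}.$$
The contribution of $x$ to the ramification of $Y\to X$ is $n+1$ minus this number of points. It is therefore at least $(n-1)(1-1/e_x)$. By Riemann–Hurwitz and (1),
$$2g(Y)-2\ \ge\ (n+1)(2g-2)+(n-1)\sum_x\Bigl(1-\frac1{e_x}\Bigr)\ =\ (n-1)\mu(\Gamma)+4g-4.\tag{4}$$

Combining (3) and (4),
$$(n-1)\mu(\Gamma)\le4(n+1)g+2n^2-2-(4g-4)=2(n^2+2gn+1).\qquad\square$$

*Proof of Theorem A.* Put $\Gamma=\Gamma_W$. By (Q2), choose $\alpha\in\mathcal O$ of reduced norm $p$. We check the hypotheses of Proposition 1 with $n=p$.

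By (Q1), each element of $\Gamma$ has a representative $\gamma\in\mathcal N$ lying in $\mathcal O_p^\times=\mathrm{GL}_2(\mathbb Z_p)$. So $\Gamma$ acts on $\mathbb P^1(\mathbb F_p)$. The action is transitive by (Q2).

*The index.* For $\ell\ne p$ we have $\alpha\in\mathcal O_\ell^\times$. Thus $\alpha^{-1}\gamma\alpha$ lies in $\mathcal N_\ell$ and has the same class as $\gamma$ modulo $\mathbb Q_\ell^\times\mathcal O_\ell^\times$. By (Q1), it represents an element of $\Gamma$ exactly when it lies in $\mathbb Q_p^\times\mathrm{GL}_2(\mathbb Z_p)$. Its determinant is a unit, so this happens exactly when it lies in $\mathrm{GL}_2(\mathbb Z_p)$. Equivalently, $\gamma$ preserves the lattice $\alpha\mathbb Z_p^2$.

This lattice has index $p$ in $\mathbb Z_p^2$, so it is the preimage of a line in $\mathbb F_p^2$. Hence $\Gamma'$ is the stabilizer of that line. So $\Gamma/\Gamma'\cong\mathbb P^1(\mathbb F_p)$ as a $\Gamma$-set, and the index is $p+1$.

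*The fixed points.* Suppose that $\gamma$ has finite order in $\Gamma$ and fixes three points of $\mathbb P^1(\mathbb F_p)$. Then $\gamma$ is scalar modulo $p$. Conjugation by $\gamma$ is therefore an automorphism of $\mathcal O\cong\mathbb Z^4$ of finite order that is trivial modulo $p$. Since $p$ is odd, Minkowski's lemma shows that it is trivial. So $\gamma\in\mathbb Q^\times$, and $\gamma$ is the identity of $\Gamma$.

Proposition 1 and (2) now give the theorem. $\square$

**Remark.** In Ihara's theory of congruence relations [Ih], the Hecke cover reduces modulo $p$ to two copies of $X$ meeting in $g(Y)-2g+1$ supersingular points. This explains why we recover the inequality given by point counting. The proof above bounds $g(Y)$ directly, so the reduction never has to be constructed.

## 4. Proof of Corollary B

As in [O1, HH, AH], we use a smallest available prime. Put
$$\beta(p)=\frac{12(p^2+4p+1)}{p-1}=12(p+5)+\frac{72}{p-1}.$$

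| $p$ | 3 | 5 | 7 | 11 | 13 | 17 |
|---|---|---|---|---|---|---|
| $\beta(p)$ | 132 | 138 | 156 | 199.2 | 222 | 268.5 |

Suppose that $X_0^D(N)/W$ has genus at most two, and let $p$ be the least odd prime not dividing $M$. Since $|W|\le2^r$, Theorem A gives
$$A\le2^r\beta(p).\tag{5}$$
Since $A\ge\varphi(M)$, it follows that
$$a:=\prod_{\ell\mid M}\frac{\ell-1}{2}\le\beta(p).$$
In this product, the factor at $\ell=2$, if present, is $1/2$. Every other factor is at least $1$.

Suppose $p\ge19$, and let $q\ge17$ be the prime preceding $p$. Then $3,5,7,11,13$ and $q$ all divide $M$, so
$$a\ge\tfrac12\cdot1\cdot2\cdot3\cdot5\cdot6\cdot\tfrac{q-1}2=45(q-1).$$
Bertrand's postulate gives $p\le2q-1$. Hence $\beta(p)\le24q+52<45(q-1)$, a contradiction. So $p\le17$ and $\beta(p)\le268.5$.

If $r\ge7$, then $a\ge\frac12\cdot1\cdot2\cdot3\cdot5\cdot6\cdot8=720$, which is impossible. So $r\le6$, and
$$M=\varphi(M)\prod_{\ell\mid M}\frac{\ell}{\ell-1}\le2^6\cdot268.5\cdot\frac{2\cdot3\cdot5\cdot7\cdot11\cdot13}{1\cdot2\cdot4\cdot6\cdot10\cdot12}=89\,589.5.\qquad\square$$

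## 5. The finite count

### The genus formula

This part is classical. We state it fully so that the count needs no quaternion or modular-forms software.

A *Hall divisor* of $M$ is a divisor $m$ with $\gcd(m,M/m)=1$. We identify $m$ with the element $w_m\in W_0$ whose nontrivial components in (Q1) are those at the primes dividing $m$.

Let $d<0$ be a discriminant, and let $h(d)$ be the class number of the quadratic order of discriminant $d$. Take $t\in\{0,1\}$ with $t\equiv d\pmod2$, and put $f_d(x)=x^2+tx+(t-d)/4$. For a power $q$ of a prime $\ell$, define $\rho(d,q)$ as the sum of:

* the number of roots of $f_d$ modulo $q$; and
* if $\ell\mid d$, the number of those roots that lift to roots modulo $\ell q$.

Let $\nu_\ell(d)$ be the number of $\mathcal O_\ell^\times$-conjugacy classes of optimal embeddings of the completed quadratic order into $\mathcal O_\ell$. The formulas of Eichler and Hijikata ([Hi, §2], [V2, §§30.5–30.6]) say that
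$$\nu_\ell(d)=\begin{cases}\rho(d,\ell^k)&\text{if }\ell^k\parallel N,\ k\ge1,\\ 2-\rho(d,\ell)&\text{if }\ell\mid D.\end{cases}$$
The second expression equals $1-\left(\frac d\ell\right)$ when the order is maximal at $\ell$, and $0$ otherwise. Put
$$E_m(d)=h(d)\prod_{\ell\mid M/m}\nu_\ell(d).$$

By Eichler and Ogg ([O2, §§1–2], see also [AH, §3]), the curve $X_0^D(N)$ has $E_1(-4)$ elliptic points of order $2$ and $E_1(-3)$ of order $3$, and no others. For $m>1$, the number of fixed points of $w_m$ is
$$F(m)=E_m(-4m)+\begin{cases}E_m(-4)&\text{if }m=2,\\ E_m(-m)&\text{if }m\equiv3\pmod4,\\ 0&\text{otherwise.}\end{cases}$$
Define weights
$$c(1)=3E_1(-4)+4E_1(-3),\qquad c(m)=6F(m)\quad(m>1).$$

**Lemma 2.** *The genus of $X_0^D(N)/W$ is*
$$g_W=1+\frac{1}{12|W|}\Bigl(A-\sum_{m\in W}c(m)\Bigr).\tag{6}$$

*Proof.* Let $g_1$ be the genus of $X_0^D(N)$. By (1) and (Q3), $12(g_1-1)=A-c(1)$. Riemann–Hurwitz for the quotient by $W$ gives
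$$2g_1-2=|W|(2g_W-2)+\sum_{1\ne m\in W}F(m).$$
Multiply this by $6$ and substitute. $\square$

### The program

The following is Python 3.9 or later. It uses only exact integer arithmetic.

```python
from math import gcd, isqrt, prod
from functools import cache

def factor(n):                    # {prime: its full power in n}
    f, l = {}, 2
    while n > 1:
        if l*l > n: l = n
        if n % l: l += 1
        else: f[l] = f.get(l, 1)*l; n //= l
    return f

@cache
def h(d):                         # count reduced primitive forms
    return sum(1 for a in range(1, isqrt((-d)//3) + 1)
                 for b in range(1 - a, a + 1)
                 for c in [(b*b - d)//(4*a)]
                 if b*b - 4*a*c == d and gcd(a, b, c) == 1
                 and (c > a or (c == a and b >= 0)))

def rho(d, l, q):
    t = d % 2
    def R(k): return len({x % q for x in range(k)
                          if (x*x + t*x + (t - d)//4) % k == 0})
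    return R(q) + (R(l*q) if d % l == 0 else 0)

def weight(D, f, m):              # c(m)
    def E(d):
        return h(d)*prod(rho(d, l, q) if D % l else 2 - rho(d, l, q)
                         for l, q in f.items() if m % l)
    if m == 1: return 3*E(-4) + 4*E(-3)
    if m == 2: return 6*(E(-8) + E(-4))
    return 6*(E(-4*m) + (E(-m) if m % 4 == 3 else 0))

count = [0, 0, 0]
for M in range(6, 90000):                                # Corollary B
    f = factor(M)
    p = min(l for l in (3, 5, 7, 11, 13, 17) if M % l)
    H = [1]                                              # Hall divisors
    for q in f.values(): H += [m*q for m in H]
    for D in H[1:]:
        P = [l for l in f if D % l == 0]
        if len(P) % 2 or prod(P) != D: continue
        A = prod(l - 1 if l in P else q + q//l for l, q in f.items())
        if (p - 1)*A > 12*len(H)*(p*p + 4*p + 1): continue       # (5)
        c = {m: weight(D, f, m) for m in H}
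        layer = {frozenset(H)}
        while layer:
            below = set()
            for W in layer:
                g = 1 + (A - sum(c[m] for m in W))//(12*len(W))  # (6)
                if g > 2 or len(W) == 1: continue
                count[g] += 1
                below |= {frozenset(m for m in W
                              if len(factor(gcd(m, s))) % 2 == 0)
                          for s in H} - {W}
            layer = below
print(count)
```

*Proof of Theorem C.*

*Genera.* The function `factor` is trial division. By Gauss's reduction theory, $h(d)$ is the number of primitive forms $(a,b,c)$ of discriminant $d$ with $-a<b\le a\le c$, and with $b\ge0$ when $a=c$. These forms satisfy $3a^2\le|d|$, so `h` finds them all. The functions `rho` and `weight` transcribe the definitions above. By Lemma 2, the division defining `g` is exact and gives the genus.

*Pairs.* The two outer loops visit each pair $(D,N)$ with $DN<90\,000$ exactly once. The least odd prime not dividing $M$ is among those listed, because $3\cdot5\cdot7\cdot11\cdot13\cdot17>90\,000$. A pair is discarded only when it violates (5). By §4, no pair with a quotient of genus at most two is missed.

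*Subgroups.* The characters of $W_0$ are the maps $m\mapsto(-1)^{\omega(\gcd(m,s))}$, where $s$ runs over the Hall divisors. Every character of a subgroup $W$ extends to $W_0$. So the sets added to `below` are exactly the subgroups of index $2$ in $W$.

Thus the $j$-th layer, starting from $j=0$, is a set of subgroups of index $2^j$. In particular the loop terminates, and no subgroup is counted twice. Only nontrivial subgroups with $g_W\le2$ are counted.

Conversely, suppose $W\ne1$ and $g_W\le2$. Choose a chain from $W_0$ down to $W$ in which each step has index $2$. Every group $V$ in the chain has $g_V\le g_W\le2$, since $X_0^D(N)/W$ covers $X_0^D(N)/V$. So the search follows the whole chain and counts $W$. $\square$

### The Main Theorem

By Theorem C, the Main Theorem, for all $D>1$ and all $N$ coprime to $D$, is equivalent to the finite assertion that this program prints

`[779, 1352, 1580]`.

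These are the totals that Padurariu and Saia obtained by evaluating the Eichler–Ogg formulas for $DN\le19\,226\,700$ [PS, §4.1]. That range contains ours, and §4 shows that the additional pairs contribute nothing. Their reported evaluation therefore supplies the finite assertion, and the Main Theorem follows without any of their theoretical bounds. This evaluation is the only input taken from [PS], and one run of the program would replace it.

## 6. Two checks by hand

These examples are not needed in the proofs. They test (6) at non-squarefree levels, where the local factors are most delicate. In both, $A-c(1)=48$, so
$$g_W=1+\frac{8-\sum_{1\ne m\in W}F(m)}{2|W|}.$$

**The pair $(D,N)=(6,25)$.** Here $A=60$ and $c(1)=12$.

| $m$ | 2 | 3 | 6 | 25 | 50 | 75 | 150 |
|---|---|---|---|---|---|---|---|
| $F(m)$ | 4 | 0 | 4 | 4 | 0 | 4 | 8 |

This pair contributes $(3,6,4)$ to $(n_0,n_1,n_2)$. The six groups giving genus one are
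$$\langle w_{150}\rangle,\ \langle w_2,w_3\rangle,\ \langle w_2,w_{25}\rangle,\ \langle w_3,w_{25}\rangle,\ \langle w_3,w_{50}\rangle,\ \langle w_6,w_{50}\rangle.$$
They are exactly the groups listed for this pair in the genus-one table of [PS].

**The pair $(D,N)=(15,4)$.** Here $A=48$ and $c(1)=0$.

| $m$ | 3 | 4 | 5 | 12 | 15 | 20 | 60 |
|---|---|---|---|---|---|---|---|
| $F(m)$ | 4 | 0 | 0 | 4 | 12 | 0 | 4 |

For example,
$$F(15)=h(-60)\rho(-60,4)+h(-15)\rho(-15,4)=2\cdot4+2\cdot2=12.$$
This pair contributes $(5,3,4)$. The quotients by $w_{12}$ and $w_{60}$ have genus $2$, and those by $w_4$ and $w_{20}$ have genus $3$, in agreement with [PS, §6].
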